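\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{lmodern}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\N{\mathbb{N}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\A{\mathcal{A}}
\def\cc{\mathcal{C}}
\def\f{\mathcal{F}}
\def\y{\mathcal{Y}}
\def\z{\mathcal{Z}}
\def\bX{\mathbf{X}}
\def\bY{\mathbf{Y}}
\def\ve{\varepsilon}
\def\dd{\mathrm{d}}
\def\II{\mathrm{i}}
\def\rem{\noindent{\bf Remark. }}

\title{A short proof of the stochastic differential equation\\
for local times of super-Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Le Gall and Perkins proved that the local time of super-Brownian motion and its spatial derivative solve a stochastic differential equation whose drift involves a stable density. We give a short proof, in which the solution is constructed first and then identified by its Laplace functional. No excursion theory or moment estimate is needed, and the Markov property of local times is obtained as a consequence.
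\end{abstract}

\section{Introduction}

The purpose of this note is to give a short proof of a theorem of Le Gall and Perkins \cite{LGP}, which is a counterpart of the Ray--Knight theorems for one-dimensional super-Brownian motion. The theorem describes the local time and its derivative as a diffusion process in the space variable. The original proof extracts the coefficients of this diffusion from the fine structure of the Brownian snake. We go in the opposite direction: we start from the diffusion, and check that its first component has the Laplace functional of the local time.

Let us recall the statement. Fix $\alpha>0$, and let $\bX$ be a super-Brownian motion on $\R$ with branching mechanism $u\mapsto 2u^2$, started from $\alpha\delta_0$. By a result of Sugitani \cite{Sug}, the measure $\bY=\int_0^\infty \bX_s\,\dd s$ has a continuous density $(L^x)_{x\in\R}$, whose restriction to $[0,\infty)$ is continuously differentiable. We denote the derivative of this restriction by $(\dot L^x)_{x\geq0}$. Set $\psi(\lambda)=\sqrt{2/3}\,\lambda^{3/2}$, and, for $t>0$, let $p_t$ be the continuous density of the spectrally positive stable law defined by
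$$\int_\R e^{-\lambda y}\,p_t(y)\,\dd y=e^{t\psi(\lambda)},\qquad \lambda\geq 0.$$
For $y\in\R$, put $g(t,y)=8t\,p'_t(y)/p_t(y)$ if $t>0$, and $g(0,y)=0$.

\begin{theorem}[Le Gall and Perkins]
\label{main}
Let $R=\inf\{x\geq 0:L^x=0\}$. Almost surely, $0<R<\infty$, $L^x=\dot L^x=0$ for every $x\geq R$, and
$$\int_0^\infty \Big|g\Big(L^r,\frac12\dot L^r\Big)\Big|\,\dd r<\infty.$$
On an enlargement of the probability space, there are a filtration $(\f_x)_{x\geq0}$ to which $(L,\dot L)$ is adapted and an $(\f_x)$-Brownian motion $B$ such that, for every $x\geq 0$,
\begin{equation}
\label{SDE}
\begin{aligned}
\dot L^x&=\dot L^0+4\int_0^x\sqrt{L^r}\,\dd B_r+\int_0^x g\Big(L^r,\frac12\dot L^r\Big)\,\dd r,\\
L^x&=L^0+\int_0^x\dot L^r\,\dd r.
\end{aligned}
\end{equation}
Pathwise uniqueness holds among the solutions of \eqref{SDE} with this initial value that are stopped at the first zero of their first component.
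\end{theorem}

There is a companion statement for Brownian motion indexed by the Brownian tree. Let $\N_0$ be the excursion measure of the Brownian snake, and let $\y$ be the occupation measure of the tip of the snake. Then $\y$ has compact support, and $\bY$ is distributed as the sum of the atoms of a Poisson measure with intensity $\alpha\,\N_0(\y\in\cdot)$, see \cite[Chapter IV]{Zurich}. Moreover $\y$ has a continuously differentiable density $(\ell^x)_{x\in\R}$, $\N_0$ a.e. \cite{CM}.

\begin{theorem}[Le Gall and Perkins]
\label{main2}
For every $\delta>0$, all assertions of Theorem \ref{main} hold for $(\ell^x,\dot\ell^x)_{x\geq 0}$ under $\N_0(\,\cdot\mid \ell^0>\delta)$.
\end{theorem}

The proof in \cite{LGP} uses the excursion theory of Abraham and Le Gall \cite{ALG}, the Markov property of $(L,\dot L)$ established by Le Gall \cite{Mar}, and the theorem of Mytnik and Perkins \cite{MP} that $\{x:L^x>0\}$ is an interval. It then requires moment bounds and a quadratic variation formula, based on Hong's representation of $\dot L$ \cite{Hon}, and an exact computation of the conditional mean of the increments of $\dot L$. None of these results is used here. Apart from the facts recalled above, we only need the compactness of the support of $\bY$ and the classical formulas of Iscoe and Dynkin for Laplace functionals, which are stated in Section \ref{sec:laplace}.

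Let us outline the argument. In the coordinates $(t,y)=(L,\frac12\dot L)$, equation \eqref{SDE} without its drift $g$ has generator
$$\A=2t\,\partial_y^2+2y\,\partial_t.$$
The function
$$h(t,y)=\frac{p_t(y)}{t}$$
turns out to satisfy $\A h=0$, and \eqref{SDE} is the corresponding $h$-transform. Given a test function $f\geq 0$, the equation $u''=4u^2-2f$ on $[x,\infty)$ defines a perturbation $\psi_x$ of $\psi$, and hence a perturbation $q_{x,t}$ of $p_t$. A one-line calculation shows that $q_{x,t}(y)/t$ solves the Feynman--Kac equation associated with $\A$ and $f$. By It\^o's formula, the solution of \eqref{SDE} started from $(t,y)$ therefore has Laplace functional $q_{0,t}(y)/p_t(y)$. We finally integrate this ratio against the initial distribution
\begin{equation}
\label{mu}
\mu_\alpha(\dd t\,\dd y)=\frac{\alpha}{t}\,p_t(y)\,p_t(-\alpha-y)\,\dd t\,\dd y,\qquad t>0,\ y\in\R,
\end{equation}
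and Kendall's identity for first passage times gives the Laplace functional of $\bY$.

Several ingredients were suggested by earlier work. We take the form of the drift from \cite{LGP}. Le Gall \cite{Mar} describes the local time and its derivative at a fixed level through a first passage problem for the sum of two independent stable processes, and the excursions above that level through the jumps of a stable bridge. This leads one to guess both \eqref{mu} and the ratio $q_{0,t}/p_t$. The driftless diffusion was introduced by Chapuy and Marckert \cite{CM} in connection with the density of ISE. For discrete labelled trees, Metz-Donnadieu \cite{MD} and Dan and Metz-Donnadieu \cite{DMD} obtained Markov chains whose kernels and initial laws are analogous to our $h$-transform and to \eqref{mu}, and a study of the scaling limit is announced in \cite{MD}. Lastly, Laplace exponents that evolve according to a Burgers equation, as $\psi_x$ does, appear in the work of Carraro and Duchon \cite{CD} and Bertoin \cite{Ber2} on Burgers turbulence.

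Section \ref{sec:preli} lists the classical facts that we use. The exponents $\psi_x$ are studied in Section \ref{sec:exponents}. In Section \ref{sec:diffusion}, we construct the diffusion and compute its Laplace functional. Both theorems are proved in Section \ref{sec:SDE}.

\section{Preliminaries}
\label{sec:preli}

We write $D=(0,\infty)\times\R$, and $\Gamma$ for the line $1+\II\R$ oriented upwards. We let $\cc$ be the set of all nonnegative smooth functions on $\R$ whose support is a compact subset of $(0,\infty)$, and we set $\|f\|=\int f(r)\,\dd r$ for $f\in\cc$. The letter $C$ stands for universal constants.

\subsection{The stable density}

The function $\psi$ is holomorphic on $\{\mathrm{Re}\,\lambda>0\}$, and
$$\psi(\lambda)=\int_0^\infty(e^{-\lambda z}-1+\lambda z)\,\Pi(\dd z),\qquad \Pi(\dd z)=\sqrt{\frac{3}{8\pi}}\,z^{-5/2}\,\dd z.$$
Since $\mathrm{Re}\,\psi(1+\II\xi)\sim-|\xi|^{3/2}/\sqrt3$ as $|\xi|\to\infty$, Fourier inversion gives
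\begin{equation}
\label{inversion}
p_t(y)=\frac{1}{2\pi\II}\int_\Gamma e^{\lambda y+t\psi(\lambda)}\,\dd\lambda.
\end{equation}
In particular, $p_t(y)$ is smooth on $D$ and $p_1(y)\leq Ce^y$. The function $p_1$ is also bounded, strictly positive and unimodal \cite[Chapter 2]{Zol}. By the scaling relation $p_t(y)=t^{-2/3}p_1(yt^{-2/3})$, it follows that
\begin{align}
p_t(y)&\leq C\,t^{-2/3}\min\big\{1,\exp(yt^{-2/3})\big\},\label{pbound}\\
p_t(z)&\leq C\,p_t(y)\qquad\hbox{if } z\leq y\leq 0.\label{pmono}
\end{align}
For \eqref{pmono}, choose $a\leq0$ such that $p_1$ is nondecreasing on $(-\infty,a]$, and note that $p_1$ is bounded away from $0$ on $[a,0]$.

\subsection{First passage times}

Let $S$ be a L\'evy process with unbounded variation and no negative jumps, and write $\E[e^{-\lambda S_t}]=e^{t\Psi(\lambda)}$. Assume that $S_t$ has a density $\pi_t$ for every $t>0$, and let $T_\alpha=\inf\{t\geq 0:S_t<-\alpha\}$. For $\kappa\geq0$, we have $\E[e^{-\kappa T_\alpha}\mathbf{1}_{\{T_\alpha<\infty\}}]=e^{-\alpha\lambda^*}$, where $\lambda^*$ is the largest nonnegative root of $\Psi(\lambda)=\kappa$. Kendall's identity states that $t\,\P(T_\alpha\in\dd t)\,\dd\alpha=\alpha\,\pi_t(-\alpha)\,\dd t\,\dd\alpha$. See Theorem 1 and Corollary 3 in \cite[Chapter VII]{Ber}. Hence
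\begin{equation}
\label{Kendall}
\int_0^\infty\frac{\alpha}{t}\,e^{-\kappa t}\,\pi_t(-\alpha)\,\dd t=e^{-\alpha\lambda^*}\qquad\hbox{for a.e. }\alpha>0.
\end{equation}
As $\Psi$ is strictly convex and $\Psi(0)=0$, any positive root of $\Psi(\lambda)=\kappa$ is equal to $\lambda^*$.

\subsection{Laplace functionals of super-Brownian motion}
\label{sec:laplace}

Let $f\in\cc$, and consider the differential equation
\begin{equation}
\label{ODE}
u''=4u^2-2f.
\end{equation}
By results of Iscoe \cite{Is1,Is2}, $\bY$ has compact support a.s., and there is a bounded nonnegative solution $v$ of \eqref{ODE} on $\R$, not depending on $\alpha$, such that
\begin{equation}
\label{Iscoe}
\E[e^{-\bY(f)}]=e^{-\alpha v(0)}.
\end{equation}
If $f\neq0$, then $\E[\bY(f)]>0$ and so $v(0)>0$.

We also need the version of this formula for a half-line, which is due to Dynkin \cite{Dyn}. Let $x<r$ and $m>0$, and start super-Brownian motion from $m\delta_r$. Let $\z$ be the mass of its exit measure from $(x,\infty)$, and let $\bY^x$ be its occupation measure before exit. Then, for $\lambda>0$,
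\begin{equation}
\label{Dynkin}
\E_{m\delta_r}\big[e^{-\lambda\z-\bY^x(f)}\big]=e^{-m\,u_{x,\lambda}(r)},
\end{equation}
where $u=u_{x,\lambda}$ is nonnegative and solves $u+2Gu^2=\lambda+Gf$. Here $G\phi(r)=2\int_x^\infty((r\wedge s)-x)\,\phi(s)\,\dd s$ is the Green operator of Brownian motion killed at $x$. Since $Gf$ is bounded, the integral equation shows that $u_{x,\lambda}$ extends to a bounded nonnegative solution of \eqref{ODE} on $[x,\infty)$ with $u_{x,\lambda}(x)=\lambda$.

There is only one such solution. Indeed, if $u_1,u_2$ are two of them, then $w=u_1-u_2$ satisfies $w''=4(u_1+u_2)w$. Thus $w^2$ is convex and bounded on $[x,\infty)$ and vanishes at $x$, which forces $w=0$. When $f=0$, the solution is
$$u^0_{x,\lambda}(r)=\Big(\lambda^{-1/2}+\sqrt{2/3}\,(r-x)\Big)^{-2},$$
and its derivative at $x$ is $-2\psi(\lambda)$.

\section{A family of Laplace exponents}
\label{sec:exponents}

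In this section $f\in\cc$ is fixed. For $x\in\R$ and $\lambda>0$, we set
$$\psi_x(\lambda)=-\frac12\,u'_{x,\lambda}(x).$$
Thus $\psi_x=\psi$ as soon as $f$ vanishes on $[x,\infty)$. The first lemma says that, in general, $\psi_x$ is the exponent of the stable process killed at one of its jumps.

\begin{lemma}
\label{lem:Levy}
For every $x\in\R$, there is a measure $\nu_x$ on $[0,\infty)$, with total mass $\kappa_x\leq\|f\|$, such that
\begin{equation}
\label{psix}
\psi_x(\lambda)=\psi(\lambda)-\int e^{-\lambda z}\,\nu_x(\dd z),\qquad\lambda>0.
\end{equation}
Moreover, $\psi_x+\kappa_x$ is the Laplace exponent of a L\'evy process with no negative jumps.
\end{lemma}

\proof Let $\Delta_\ve F(\lambda)=F(\lambda+\ve)-F(\lambda)$, and say that a function $F$ on $(0,\infty)$ has property $(P_n)$ if $(-\Delta_\ve)^nF\geq0$ for every $\ve>0$. This property is preserved by pointwise limits. For $r>x$, formula \eqref{Dynkin} gives
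\begin{align*}
u_{x,\lambda}(r)-u^0_{x,\lambda}(r)&=\lim_{m\downarrow0}\frac1m\,\E_{m\delta_r}\big[e^{-\lambda\z}\,(1-e^{-\bY^x(f)})\big],\\
\lambda-u_{x,\lambda}(r)&=\lambda+\lim_{m\downarrow0}\frac1m\,\E_{m\delta_r}\big[e^{-\lambda\z}\,e^{-\bY^x(f)}-1\big].
\end{align*}
As a function of $\lambda$, the first quantity has property $(P_n)$ for every $n\geq0$, and the second one for every $n\geq2$. Divide by $2(r-x)$ and let $r\downarrow x$. We get that $\psi-\psi_x$ has property $(P_n)$ for every $n\geq0$, and $\psi_x$ for every $n\geq 2$. By Bernstein's theorem \cite[Chapter IV]{Wid}, the first statement yields a measure $\nu_x$ satisfying \eqref{psix}. In particular $\psi_x$ is smooth, and the second statement shows that $\psi''_x$ is completely monotone.

The function $w=u_{x,\lambda}-u^0_{x,\lambda}$ is nonnegative, so that $w''=4(u_{x,\lambda}+u^0_{x,\lambda})w-2f\geq-2f$. Hence $w'\geq w'(x)-2\|f\|$ on $[x,\infty)$. Since $w$ is bounded, we must have $\psi(\lambda)-\psi_x(\lambda)=\frac12w'(x)\leq\|f\|$. Letting $\lambda\downarrow0$ gives $\kappa_x\leq\|f\|$.

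Finally, $\psi''_x$ is the Laplace transform of $z^2(\Pi-\nu_x)(\dd z)$. Its complete monotonicity and the uniqueness of Laplace transforms imply that $\nu_x\leq\Pi$ on $(0,\infty)$. So $\int z\,\nu_x(\dd z)<\infty$, and
$$\psi_x(\lambda)+\kappa_x=\int_{(0,\infty)}(e^{-\lambda z}-1+\lambda z)\,(\Pi-\nu_x)(\dd z)+\lambda\int z\,\nu_x(\dd z),$$
which is a L\'evy--Khintchine formula. \endproof

We use \eqref{psix} to extend $\psi_x$ holomorphically to $\{\mathrm{Re}\,\lambda>0\}$, where $|\psi_x-\psi|\leq\|f\|$. By analogy with \eqref{inversion}, we define
\begin{equation}
\label{defq}
q_{x,t}(y)=\frac{1}{2\pi\II}\int_\Gamma e^{\lambda y+t\psi_x(\lambda)}\,\dd\lambda,\qquad (t,y)\in D.
\end{equation}
Then $e^{t\kappa_x}q_{x,t}$ is the continuous density at time $t$ of the L\'evy process in Lemma \ref{lem:Levy}.

\begin{lemma}
\label{lem:compare}
We have $0\leq q_{x,t}(y)\leq p_t(y)$. If $y\leq0$, then also $q_{x,t}(y)\geq(1-C\|f\|t)\,p_t(y)$.
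\end{lemma}

\proof Comparing Laplace transforms, we see from \eqref{psix} that, Lebesgue a.e.,
$$p_t=\sum_{n\geq0}\frac{t^n}{n!}\,q_{x,t}*\nu_x^{*n}.$$
All terms are nonnegative, and the term $n=0$ is $q_{x,t}$. As $1/n!\leq1/(n-1)!$, the sum of the other terms is at most $t\,p_t*\nu_x$. By \eqref{pmono}, $p_t*\nu_x(y)\leq C\kappa_x\,p_t(y)$ when $y\leq0$. The stated inequalities thus hold a.e., and everywhere by continuity. \endproof

We next determine how $\psi_x$ depends on $x$. The notation $\psi'_x$ always refers to the derivative in $\lambda$.

\begin{lemma}
\label{lem:Burgers}
The functions $\psi_x(\lambda)$ and $\psi'_x(\lambda)$ are jointly continuous on $\R\times\{\mathrm{Re}\,\lambda>0\}$, and
\begin{equation}
\label{Burgers}
\partial_x\psi_x(\lambda)=2\,\psi_x(\lambda)\,\psi'_x(\lambda)-2\lambda^2+f(x).
\end{equation}
\end{lemma}

\proof Fix $x\in\R$ and $\lambda>0$, and continue $u=u_{x,\lambda}$ a little to the left of $x$ as a solution of \eqref{ODE}. For $r$ close to $x$, the restriction of $u$ to $[r,\infty)$ is $u_{r,u(r)}$ by uniqueness, so that $\psi_r(u(r))=-\frac12u'(r)$. Therefore
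\begin{equation}
\label{charac}
\psi_r(\lambda)-\psi_x(\lambda)=-\frac12\big(u'(r)-u'(x)\big)-\big(\psi_r(u(r))-\psi_r(u(x))\big).
\end{equation}
The holomorphic functions $\psi_r$ are locally bounded uniformly in $r$, and hence so are their derivatives. Thus \eqref{charac} shows that $\psi_r(\lambda)\to\psi_x(\lambda)$ as $r\to x$, for every $\lambda>0$. By Vitali's theorem, the convergence is locally uniform on the half-plane, which gives the continuity assertion.

Now divide \eqref{charac} by $r-x$ and let $r\to x$. The limit is $-\frac12u''(x)-\psi'_x(\lambda)u'(x)$. Since $u''(x)=4\lambda^2-2f(x)$ and $u'(x)=-2\psi_x(\lambda)$, this proves \eqref{Burgers} for real $\lambda$. The identity obtained by integrating \eqref{Burgers} in $x$ extends to complex $\lambda$ by analytic continuation. \endproof

We come to the central calculation.

\begin{proposition}
\label{prop:PDE}
The function $H(x,t,y)=q_{x,t}(y)/t$ on $\R\times D$ is continuously differentiable, has continuous derivatives of all orders in $(t,y)$, and satisfies
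$$\partial_xH+\A H=f(x)\,t\,H.$$
In particular, taking $f=0$, we have $\A h=0$.
\end{proposition}

\proof We have $H=\frac1{2\pi\II}\int_\Gamma k\,\dd\lambda$, where $k=t^{-1}\exp(\lambda y+t\psi_x(\lambda))$. On $\Gamma$, both $|\psi_x-\psi|$ and $|\psi'_x-\psi'|$ are at most $\|f\|$. So $\psi_x$ and, by \eqref{Burgers}, $\partial_x\psi_x$ grow at most polynomially along $\Gamma$, while $k$ decays exponentially. These bounds are locally uniform in $(x,t,y)$, and we may differentiate under the integral sign. By \eqref{Burgers},
$$\partial_xk+\A k-f(x)\,t\,k=2\Big(t\,\psi_x\psi'_x+y\Big(\psi_x-\frac1t\Big)\Big)k=2\,\partial_\lambda\Big(\Big(\psi_x-\frac1t\Big)k\Big),$$
and the integral of the right-hand side along $\Gamma$ vanishes. \endproof

\section{The diffusion process}
\label{sec:diffusion}

Consider in $D$ the equation
\begin{equation}
\label{SDE2}
\dd\Lambda^x=2V^x\,\dd x,\qquad \dd V^x=2\sqrt{\Lambda^x}\,\dd B_x+\frac12\,g(\Lambda^x,V^x)\,\dd x,
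\end{equation}
which is \eqref{SDE} written for $(L,\frac12\dot L)$. Its coefficients are smooth on $D$. For any initial value in $D$, it therefore has a pathwise unique solution up to its lifetime $\zeta\in(0,\infty]$, which is the limit of the exit times from an exhausting sequence of compact subsets of $D$ \cite[Chapter IV]{IW}. We write $\P_{t,y}$ for the law of the solution started from $(t,y)$, and we put $\Lambda^x=V^x=0$ for $x\geq\zeta$.

The generator of \eqref{SDE2} is $\mathcal{G}=\A+4t\,(\partial_yh/h)\,\partial_y$. For smooth $\phi$, the product rule and $\A h=0$ give $\A(h\phi)=h\,\mathcal{G}\phi$. Equivalently,
\begin{equation}
\label{Doob}
\mathcal{G}(F/h)=(\A F)/h
\end{equation}
for every smooth function $F$ on $D$. We will apply this to $F=1$, and then to $F=H(x,\cdot,\cdot)$.

\begin{lemma}
\label{lem:lifetime}
Under $\P_{t,y}$, the process $\Lambda$ is a.s. bounded, and $\int_0^\zeta g(\Lambda^x,V^x)^2\,\dd x<\infty$ a.s. Almost surely on $\{\zeta<\infty\}$, we have $(\Lambda^x,V^x)\to(0,0)$ as $x\uparrow\zeta$, and there is a sequence $x_n\uparrow\zeta$ such that $V^{x_n}<0$.
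\end{lemma}

\proof For $x<\zeta$, set
$$N_x=\int_0^x\frac{g(\Lambda^r,V^r)}{4\sqrt{\Lambda^r}}\,\dd B_r.$$
By \eqref{Doob}, $\mathcal{G}(1/h)=0$. Since $\partial_yh/h=g/(8t)$, It\^o's formula shows that $J_x=1/h(\Lambda^x,V^x)$ solves $\dd J_x=-J_x\,\dd N_x$. Hence
$$J_x=J_0\,\Big(e^{-N_x/2-\langle N\rangle_x/8}\Big)^2\,e^{-\langle N\rangle_x/4}.$$
The process inside the parentheses is a positive local martingale on $[0,\zeta)$, so its paths are a.s. bounded. Thus $J_x\leq Ke^{-\langle N\rangle_x/4}$ for a finite random variable $K$. On the other hand, $(\Lambda^x)^{5/3}\leq CJ_x$ by \eqref{pbound}. It follows that $\Lambda$ is bounded, and that
$$\int_0^\zeta g(\Lambda^x,V^x)^2\,\dd x=16\int_0^\zeta\Lambda^x\,\dd\langle N\rangle_x\leq16\,(CK)^{3/5}\int_0^\infty e^{-3s/20}\,\dd s<\infty.$$

Let us now argue on $\{\zeta<\infty\}$. By what precedes, both integrals in the equation for $V^x$ converge as $x\uparrow\zeta$. So $V^x$ and $\Lambda^x$ have finite limits. The limit point cannot belong to $D$, and therefore $\Lambda^x\to0$. As $\Lambda$ is positive before $\zeta$, its derivative $2V$ is negative along some sequence $x_n\uparrow\zeta$. If the limit of $V^x$ were not $0$, it would thus be negative, and \eqref{pbound} would give $h(\Lambda^x,V^x)\to0$. This contradicts $J_x\leq K$. \endproof

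The lemma shows that $\Lambda$ is continuously differentiable on $[0,\infty)$ with derivative $2V$. Since $g(0,0)=0$, it also shows that \eqref{SDE2} holds for all $x\geq0$.

\begin{proposition}
\label{prop:Laplace}
For every $f\in\cc$ and $(t,y)\in D$,
$$\E_{t,y}\Big[\exp\Big(-\int_0^\infty f(r)\,\Lambda^r\,\dd r\Big)\Big]=\frac{q_{0,t}(y)}{p_t(y)}.$$
\end{proposition}

\proof Let $\Phi(x,t,y)=q_{x,t}(y)/p_t(y)=H(x,t,y)/h(t,y)$. By Proposition \ref{prop:PDE} and \eqref{Doob}, we have $\partial_x\Phi+\mathcal{G}\Phi=f(x)\,t\,\Phi$. Hence
$$M_x=\exp\Big(-\int_0^xf(r)\,\Lambda^r\,\dd r\Big)\,\Phi(x,\Lambda^x,V^x)$$
is a local martingale on $[0,\zeta)$, with values in $[0,1]$ by Lemma \ref{lem:compare}. It converges a.s. as $x\uparrow\zeta$, and its limit has mean $\Phi(0,t,y)$. To identify the limit, it suffices to check that $\Phi(x,\Lambda^x,V^x)\to1$ along some sequence increasing to $\zeta$. If $\zeta=\infty$, this is clear because $\Phi(x,\cdot,\cdot)=1$ for large $x$. If $\zeta<\infty$, we take the sequence $(x_n)$ of Lemma \ref{lem:lifetime}, and Lemma \ref{lem:compare} gives
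$$1\geq\Phi(x_n,\Lambda^{x_n},V^{x_n})\geq1-C\|f\|\,\Lambda^{x_n}\longrightarrow1.$$
This completes the proof. \endproof

\section{The stochastic differential equation}
\label{sec:SDE}

Recall the definition \eqref{mu} of $\mu_\alpha$.

\begin{proposition}
\label{prop:ident}
The measure $\mu_\alpha$ is a probability measure on $D$, and $(L^x,\frac12\dot L^x)_{x\geq0}$ is distributed as the process $(\Lambda^x,V^x)_{x\geq0}$ with initial distribution $\mu_\alpha$.
\end{proposition}

\proof Let $f\in\cc$, and let $v$ be as in \eqref{Iscoe}. We claim that
\begin{equation}
\label{glue}
\int_D\frac{q_{0,t}(y)}{p_t(y)}\,\mu_\alpha(\dd t\,\dd y)=\int_0^\infty\frac{\alpha}{t}\,(q_{0,t}*p_t)(-\alpha)\,\dd t=e^{-\alpha v(0)}.
\end{equation}
The first equality is the definition of $\mu_\alpha$. For the second one, note that $e^{t\kappa_0}\,q_{0,t}*p_t$ is the density at time $t$ of a L\'evy process with no negative jumps and Laplace exponent $\psi_0+\kappa_0+\psi$. This process has unbounded variation, as its L\'evy measure dominates $\Pi$. By \eqref{Kendall} with $\kappa=\kappa_0$, the middle term of \eqref{glue} equals $e^{-\alpha\lambda^*}$ for a.e. $\alpha$, where $\lambda^*$ is the largest root of $\psi_0+\psi=0$. This extends to every $\alpha>0$ by continuity, using dominated convergence and the bound
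$$t^{-1}(q_{0,t}*p_t)(-\alpha)\leq t^{-1}p_{2t}(-\alpha)\leq C\,t^{-5/3}\exp(-\alpha(2t)^{-2/3}).$$

It remains to see that $\lambda^*=v(0)$. Both numbers are $0$ if $f=0$. Otherwise $\lambda=v(0)$ is positive. By uniqueness, $v(r)=u_{0,\lambda}(r)$ and $v(-r)=u^0_{0,\lambda}(r)$ for $r\geq0$, where the second identity holds because $f$ vanishes on $(-\infty,0]$. Differentiating at $0$, we get $-2\psi_0(\lambda)=v'(0)=2\psi(\lambda)$. So $\lambda$ is a positive root of $\psi_0+\psi=0$, and \eqref{glue} is proved.

The case $f=0$ of \eqref{glue} shows that $\mu_\alpha$ has mass $1$. For general $f$, Proposition \ref{prop:Laplace}, \eqref{glue} and \eqref{Iscoe} show that the random measures $\Lambda^x\,\dd x$ and $L^x\,\dd x$ on $(0,\infty)$ have the same Laplace functional, and hence the same law. Both densities are continuously differentiable on $[0,\infty)$, so they and their derivatives are the same measurable functions of the respective measures. The result follows. \endproof

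\proof[Proof of Theorem \ref{main}] In the identity of Proposition \ref{prop:ident}, $R$ corresponds to $\zeta$. So $R>0$ and $L^x=\dot L^x=0$ for $x\geq R$. Since $L$ is positive on $[0,R)$ and $\bY$ has compact support, we also have $R<\infty$. The integrability of $g(L^r,\frac12\dot L^r)$ then follows from Lemma \ref{lem:lifetime} and the Cauchy--Schwarz inequality.

Set $Q_x=\dot L^x-\dot L^0-\int_0^xg(L^r,\frac12\dot L^r)\,\dd r$. In the filtration generated by $(L,\dot L)$, the process $Q$ is a continuous local martingale with $\langle Q\rangle_x=16\int_0^xL^r\,\dd r$. Indeed, this property only depends on the law of $(L,\dot L)$, and it holds for $(\Lambda,2V)$ by \eqref{SDE2}. Let $B'$ be a Brownian motion independent of $\bX$, and let $(\f_x)$ be the usual augmentation of the filtration generated by $(L,\dot L,B')$. By L\'evy's characterization,
$$B_x=\int_0^x\frac{\mathbf{1}_{\{r<R\}}}{4\sqrt{L^r}}\,\dd Q_r+\int_0^x\mathbf{1}_{\{r\geq R\}}\,\dd B'_r$$
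is an $(\f_x)$-Brownian motion. Moreover $Q_x=4\int_0^x\sqrt{L^r}\,\dd B_r$, which gives \eqref{SDE}.

Uniqueness follows by the same standard argument as in \cite{LGP}. Consider another solution with the same initial value and Brownian motion, stopped at the first zero of its first component. The coefficients are locally Lipschitz on $D$, so the two solutions agree until they leave any given compact subset of $D$. Hence they agree on $[0,R)$. By continuity, both equal $(0,0)$ at time $R$, and both are stopped there. \endproof

\proof[Proof of Theorem \ref{main2}] Let $f\in\cc$. The Poisson representation of $\bY$ and \eqref{Iscoe} give $\N_0(1-e^{-\y(f)})=v(0)$. By \eqref{glue}, and since $\mu_\alpha$ has mass $1$,
$$\frac{1-e^{-\alpha v(0)}}{\alpha}=\int_D\big(p_t(y)-q_{0,t}(y)\big)\,p_t(-\alpha-y)\,\frac{\dd t\,\dd y}{t}.$$
The integrand is bounded by $Ct^{-5/3}(p_t(y)-q_{0,t}(y))$, whose integral is $C\int_0^\infty t^{-5/3}(1-e^{-t\kappa_0})\,\dd t<\infty$. Letting $\alpha\downarrow0$ and using Proposition \ref{prop:Laplace}, we obtain
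$$\N_0\big(1-e^{-\y(f)}\big)=\int_D\E_{t,y}\Big[1-e^{-\int f(r)\Lambda^r\dd r}\Big]\,\mu(\dd t\,\dd y),\qquad\mu(\dd t\,\dd y)=\frac1t\,p_t(y)\,p_t(-y)\,\dd t\,\dd y.$$
Fix $f_0\in\cc$, and subtract this identity for $f$ from the same identity for $f+f_0$. We find that $\ell^x\,\dd x$ under $\N_0$ and $\Lambda^x\,\dd x$ under $\int\P_{t,y}\,\dd\mu$ have the same Laplace functional on $(0,\infty)$, once both measures are made finite by the weight $1-\exp(-\langle\cdot,f_0\rangle)$. As $f_0$ is arbitrary, the laws of $(\ell^x)_{x\geq0}$ and $(\Lambda^x)_{x\geq0}$ agree on the set of nonzero functions.

The $\mu$-measure of $\{t>\delta\}$ is $\int_\delta^\infty t^{-1}p_{2t}(0)\,\dd t\in(0,\infty)$. Consequently, under $\N_0(\,\cdot\mid\ell^0>\delta)$, the process $(\ell^x,\frac12\dot\ell^x)_{x\geq0}$ is distributed as $(\Lambda,V)$ with initial distribution $\mu(\,\cdot\mid t>\delta)$. Since $\y$ has compact support, the proof of Theorem \ref{main} now applies without change. \endproof

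\rem Equation \eqref{SDE2} is well posed, so the proofs also show that $(L^x,\dot L^x)_{x\geq0}$ and $(\ell^x,\dot\ell^x)_{x\geq0}$ are time-homogeneous Markov processes with the same transition kernels, as first proved in \cite{Mar}. They recover the fact \cite{MP} that $\{x\geq0:L^x>0\}=[0,R)$, and Lemma \ref{lem:lifetime} shows that the drift in \eqref{SDE} is even square integrable.

\end{document}
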